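# Models of opetopic type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster, Allioux, and Sozeau extend homotopy type theory by a universe of definitionally associative and unital polynomial monads closed under the Baez–Dolan construction. We show that their theory has a model in every Grothendieck ∞-topos. In particular, it is consistent with univalence. We also show that every polynomial monad in an ∞-topos can be made strict and added to the universe, and that opetopic types classify presheaves on the category of opetopes.

## 1 Introduction

*Opetopes* are the shapes obtained by iterating the slice construction of Baez and Dolan (1998), which Kock, Joyal, Batanin, and Mascari (2010) formulate for polynomial monads. Uemura (2025) develops the category $\mathbb O$ of opetopes and its set-valued presheaves inside Univalent Foundations. To do higher category theory there, one wants the cells to form arbitrary types. The laws of a presheaf then require an infinite tower of coherences.

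Finster, Allioux, and Sozeau (2021) propose a solution, which we call *opetopic type theory*. They postulate a universe of polynomial monads whose laws hold definitionally and which is closed under slicing. With it they define opetopic types, $A_\infty$-monoids, and $(\infty,1)$-categories, and they prove that types are the same as internal ∞-groupoids. They argue for consistency from the fact that the laws hold up to identification. Reading identifications as equalities does give a model in sets, but univalence fails there. To our knowledge, no univalent model was known, even in simplicial sets.

The difficulty is the slice. Its constructors form the inductive family of trees with a given composite. If "given" refers to strict equality, as in the outer level of two-level type theory (Annenkov et al. 2023), then the monad laws hold but the family is not a fibration. An ordinary fibrant replacement retains the laws only up to homotopy. A model needs fibrancy, strict laws, and a strictly computing eliminator together, in a form that can be iterated.

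We construct such a model in every Grothendieck ∞-topos (Theorem 6.1). The rules are recalled in Section 2, and suitable model categories are prepared in Section 3. Section 4 contains the main tool, a fibrant replacement of strict monads by a tower of endomorphism monads. The same tower shows that every homotopy coherent polynomial monad, with arbitrary arities, is equivalent to a strict one (Theorem 4.8). Thus the definitional laws lose no generality, and the theory can be extended by any symmetric ∞-operad. In Section 5 we apply the tower twice to construct the slice.

The model is assembled in Section 6, where we also find that definitional equality is undecidable (Proposition 6.3). In Section 7 we use Uemura's description of pasting diagrams to show that opetopic types classify homotopy coherent presheaves on $\mathbb O$ (Theorem 7.5). We do not treat the comparison of opetopic and simplicial Segal conditions.

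Strictification by endomorphisms is Cayley's classical idea. Removing the surplus by a sequential limit resembles the splitting of idempotents by Shulman (2016). Lemma 7.3 is an internal form of the description of opetopic sets as presheaves due to Cheng (2003).

**Foundations.** We work in ZFC with arbitrarily large inaccessible cardinals. As usual, the syntax of a type theory is identified with its initial model. Definitional equality is written $\equiv$.

## 2 Definition of opetopic type theory

The base theory has $\Pi$, $\Sigma$, $\top$, $\bot$, $\sqcup$, $\mathbb N$, W-types, identity types, indexed coinductive types, and univalent universes $\mathcal U:\mathcal U_1:\cdots$. As in Agda, a function defined by clauses is a constant with one definitional equation for each clause. The following rules are those of Finster, Allioux, and Sozeau (2021).

**Definition 2.1.** There is a type $\mathbb M:\mathcal U_1$ of *monads*. Each $M:\mathbb M$ has $\mathcal U$-small types of indices $\mathrm{Idx}\,M$, constructors $\mathrm{Cns}(i)$, and positions $\mathrm{Pos}(c)$, and each position has an index $\mathrm{Typ}(c,p)$. There are constructors $\eta(i):\mathrm{Cns}(i)$ and $\mu(c,\delta):\mathrm{Cns}(i)$, for $c:\mathrm{Cns}(i)$ and $\delta:\prod_p\mathrm{Cns}(\mathrm{Typ}(c,p))$, subject to the following rules.

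- **M1.** $\mathrm{Pos}(\eta(i))$ has an element $*$ and the eliminator of a unit type, and $\mathrm{Typ}(\eta(i),p)\equiv i$ for every $p$.
- **M2.** $\mathrm{Pos}(\mu(c,\delta))$ has a pairing $\langle p,q\rangle$ and projections, with the β- and η-rules of $\sum_p\mathrm{Pos}(\delta p)$. Moreover $\mathrm{Typ}(\mu(c,\delta),\langle p,q\rangle)\equiv\mathrm{Typ}(\delta p,q)$.
- **M3.** $\mu(c,\eta)\equiv c$, $\mu(\eta(i),\delta)\equiv\delta(*)$, and $\mu(\mu(c,\delta),\epsilon)\equiv\mu(c,\lambda p.\,\mu(\delta p,\epsilon\langle p,-\rangle))$. The corresponding unit and associativity laws hold for positions.

**Definition 2.2.** There are three ways to form monads. All the types of $\mathrm{Id}$ are $\top$.

For $X:\mathrm{Idx}\,M\to\mathcal U$, the monad $\mathrm{Pb}(M,X)$ has indices $\sum_iX(i)$. Its constructors at $(i,x)$ are the pairs of $c:\mathrm{Cns}(i)$ and $\nu:\prod_pX(\mathrm{Typ}(c,p))$. The positions are those of $c$, with indices $(\mathrm{Typ}(c,p),\nu p)$. The unit and multiplication are induced from $M$.

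The monad $\mathrm{Slice}\,M$ has indices $\sum_i\mathrm{Cns}(i)$. Its constructors form the inductive family $\mathrm{Tree}$ generated by
$$\mathrm{lf}(i):\mathrm{Tree}(i,\eta(i)),\qquad \mathrm{nd}(c,\epsilon):\mathrm{Tree}(i,\mu(c,\delta)),$$
where $\epsilon:\prod_p\mathrm{Tree}(\mathrm{Typ}(c,p),\delta p)$. The remaining structure uses an auxiliary grafting operation $\gamma$:
$$
\begin{aligned}
\mathrm{Pos}(\mathrm{lf})&\equiv\bot,&\mathrm{Pos}(\mathrm{nd}(c,\epsilon))&\equiv\top\sqcup\textstyle\sum_p\mathrm{Pos}(\epsilon p),\\
\mathrm{Typ}(\mathrm{nd}(c,\epsilon),\mathrm{inl}\,*)&\equiv(i,c),&\mathrm{Typ}(\mathrm{nd}(c,\epsilon),\mathrm{inr}(p,q))&\equiv\mathrm{Typ}(\epsilon p,q),
\end{aligned}\tag{1}
$$
$$
\begin{gathered}
\eta(i,c)\equiv\mathrm{nd}(c,\mathrm{lf}),\qquad\gamma(\mathrm{lf},\psi)\equiv\psi(*),\qquad\mu(\mathrm{lf},\phi)\equiv\mathrm{lf},\\
\gamma(\mathrm{nd}(c,\epsilon),\psi)\equiv\mathrm{nd}(c,\lambda p.\,\gamma(\epsilon p,\psi\langle p,-\rangle)),\\
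\mu(\mathrm{nd}(c,\epsilon),\phi)\equiv\gamma(\phi(\mathrm{inl}\,*),\lambda p.\,\mu(\epsilon p,\phi(\mathrm{inr}(p,-)))).
\end{gathered}\tag{2}
$$
The operations on positions follow the same clauses.

**Definition 2.3.** There is a type $\mathbb M{\downarrow}(M):\mathcal U_1$ of *dependent monads* over $M$. A dependent monad has small families $\mathrm{Idx}{\downarrow}(i)$ and $\mathrm{Cns}{\downarrow}(i',c)$, for $i':\mathrm{Idx}{\downarrow}(i)$. It uses the positions of $M$. Its typing, unit, and multiplication lie over those of $M$ and obey the same laws.

There are again three ways to form them. $\mathrm{Id}{\downarrow}(A)$ has indices $A$ and constructors $\top$. $\mathrm{Pb}{\downarrow}$ decorates a dependent monad by a family $Y(i',x)$ and lies over $\mathrm{Pb}(M,X)$. $\mathrm{Slice}{\downarrow}$ is given by the inductive family of dependent trees, with clauses lying over (1) and (2).

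**Definition 2.4.** An *opetopic type* over $M$ consists, coinductively, of a family $X:\mathrm{Idx}\,M\to\mathcal U$ and an opetopic type over $\mathrm{Slice}(\mathrm{Pb}(M,X))$.

*Remark 2.5.* The original paper writes $\mathbb M:\mathcal U$. The larger universe is needed, because $A\mapsto\mathrm{Pb}(\mathrm{Id},A)$ and $\mathrm{Idx}$ make $\mathcal U$ a retract of $\mathbb M$.

## 3 Model toposes

We choose a presentation of an ∞-topos in which coproducts and W-types need no fibrant replacement (Proposition 3.4). For simplicial sets, compare van den Berg and Moerdijk (2015).

A *type-theoretic model topos* (Shulman 2019, Definition 6.1) is a Grothendieck topos $\mathcal E$ with a right proper, simplicial, combinatorial model structure satisfying three conditions. The cofibrations are the monomorphisms. Pullback preserves simplicial copowers. Finally, every $f:X\to Y$ has an associated map $F(f)\to Y$, coherently stable under pullback, which has a section if and only if $f$ is a fibration, and is then a trivial fibration.

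We use the following results (Shulman 2019, Theorems 5.22, 6.3, and 11.1 and their proofs).

- Every Grothendieck ∞-topos is presented by a type-theoretic model topos that is a left exact localization of the injective model structure on simplicial presheaves on a small simplicial category.
- For every sufficiently large inaccessible $\kappa$, there is a fibrant univalent universe of $\kappa$-small fibrations. It satisfies *realignment*: for such a fibration $A\to\Gamma$, the family of codes $a$ equipped with an isomorphism $\mathrm{El}(a)\cong A$ is a trivial fibration over $\Gamma$.
- With these universes, $\mathcal E$ interprets Martin-Löf type theory with univalence.

Pullback along a fibration preserves acyclic cofibrations. Hence dependent product along a fibration preserves fibrations and trivial fibrations.

**Definition 3.1.** We say $\mathcal E$ *has strict inductive types* if the following hold.

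- **S1.** The constant object on any set is fibrant, and coproducts of fibrations are fibrations.
- **S2.** For a polynomial $I\leftarrow E\to C\to I$ whose last two maps are fibrations, the initial algebra is a fibration over $I$.

Under S1, coproduct inclusions are fibrations. So the diagonal of a constant object $K$ is a fibration, and $K$ is its own path object. Therefore $\mathrm{Hom}(-,K)$ sends weak equivalences to bijections.

Let $\mathcal E_0$ be a presentation by simplicial presheaves on $\mathcal C$ as above. It is a presheaf topos with representables $\Delta^n\times\mathcal C(-,c)$. Call a map *negligible* if all its pullbacks are weak equivalences. Call a subobject *open* if it is objectwise a union of components. Left exactness gives two facts.

- (a) An injective fibration that is a weak equivalence in $\mathcal E_0$ is negligible.
- (b) If a weak equivalence into $L$ factors through an open $L'\subseteq L$, then $L'\to L$ is negligible.

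For (b), the inclusion is a monic injective fibration. It thus presents a split epic monomorphism in the ∞-topos, and (a) applies.

**Lemma 3.2.** *The negligible sieves form a Grothendieck topology, and its local isomorphisms are negligible.*

*Proof.* Suppose the pullback of $f$ along an epimorphism $Y'\to Y$ is negligible. The realization of the Čech nerve maps to $Y$ by an objectwise weak equivalence, and the same holds after any pullback. Realization preserves weak equivalences, so $f$ is negligible. Since coproducts of negligible maps are negligible, negligibility can be tested over representables.

Only transitivity of the topology needs proof. Let $S$ be a covering sieve on $D$, and let $R$ be a sieve that covers locally on $S$. Then $R\cap S\to S$ and $R\cap S\to R$ are negligible, and so is $R\to D$ by two-out-of-three. The dense monomorphisms are therefore the negligible ones.

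A local isomorphism is an epimorphism $e$ with dense diagonal followed by a dense monomorphism. Every pullback of the kernel projection of $e$ has a dense section, so this projection is negligible. It is the pullback of $e$ along $e$, so $e$ is negligible. ∎

**Lemma 3.3.** *The category $\mathcal E$ of sheaves for this topology is a type-theoretic model topos Quillen equivalent to $\mathcal E_0$.*

*Proof.* Sheafification preserves monomorphisms, and its unit is a weak equivalence. The model structure therefore transfers along a Quillen equivalence, with fibrations and weak equivalences as in $\mathcal E_0$ and the monomorphisms as cofibrations. Limits and powers are those of $\mathcal E_0$, and copowers are products with sheafified simplicial sets. It remains to construct the assignment $F$.

Let $f:X\to Y$ be a map of sheaves, and let $T\to Y$ be $F(f)$ in $\mathcal E_0$. Let $k:X\to X^T$ be the inclusion of constant maps over $Y$. Define $F'(f)$ to be the object of retractions of $k$, restricted to the subobject of $Y$ over which $T$ is negligible. That subobject is closed by two-out-of-three, and sheaves form an exponential ideal. So $F'(f)$ is a sheaf. It is stable under pullback.

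If $f$ is a fibration, then $T\to Y$ is a trivial fibration. It is thus negligible, and $k$ is a monic fibrewise homotopy equivalence. For a monomorphism $A\to A'$ over $Y$, the inclusion $X_{A'}\cup(X^T)_A\to(X^T)_{A'}$ is then acyclic. Hence $F'(f)\to Y$ is a trivial fibration.

Conversely, suppose $F'(f)$ has a section, and consider a lifting problem against an acyclic cofibration $A\to A'$. The map $A\times_YT\to A'\times_YT$ is an acyclic cofibration, and $f$ becomes a fibration over $T$. So we obtain a lift $A'\to X^T$. Its composite with the retraction solves the problem. ∎

**Proposition 3.4.** *$\mathcal E$ has strict inductive types.*

*Proof.* Monic fibrations are open, and open subsheaves are fibrations by (b). The closure of an open subpresheaf $A$ is open: the pullback of $A$ along an $n$-simplex is $\Delta^n\times S$, where $S$ depends only on the component of the simplex. Hence monic fibrations are closed under unions in $\mathcal E$.

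For S1, let $K$ be a set. By left exactness, the constant presheaf has an objectwise discrete fibrant replacement $K\to K'$. The presheaf $K'$ is a sheaf, since homotopic maps into it are equal. Maps between discrete presheaves are injective fibrations, so the image and diagonal of $K\to K'$ are dense by (a) and (b). Thus $K'$ is the constant sheaf, and its points are open. A lifting problem against a coproduct of fibrations now splits into lifting problems against the summands, by pullback along these points.

For S2, let $\Phi$ be the polynomial functor and $W$ its initial algebra. As in Lumsdaine and Shulman (2020), the small object argument gives an algebra $(X,\sigma)$, fibrant over $I$, such that every fibration of algebras with codomain $X$ has an algebra section. Apply this to $X\times_I\Phi X$ with structure map $(\sigma,\mathrm{id})\circ\Phi(\mathrm{pr}_1)$. We obtain $r:X\to\Phi X$ with $r\sigma=\mathrm{id}$.

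Iterate $A\mapsto r^{-1}(\Phi A)$ on subobjects of $X$, starting from $0$ and taking unions at limit stages. All stages are open. The final stage is a subalgebra, so it equals $X$. Recursion along the stages defines $g:X\to W$ with $g=\sigma_W\circ\Phi g\circ r$. This is an algebra map, so $W$ is a retract of $X$. ∎

From now on, $\mathcal E$ has strict inductive types and presents the ∞-topos $\mathcal T$. We fix universes $\mathcal V,\mathcal U,\mathcal U_1,\dots$ of increasing size. *Small* means $\mathcal U$-small, so $\mathcal V$ is small. By inaccessibility, small families are closed under the operations of a topos, W-types, and countable limits.

## 4 Strict polynomial monads

We reduce fibrant replacement of a monad to fibrant replacement of one of its algebras (Proposition 4.4).

We work in the internal language of a slice $\mathcal E/B$, with strict equality. A family is *fibrant* if its projection is a fibration.

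**Definition 4.1.** Let $I$ be small and fibrant. A *polynomial* $P$ on $I$ consists of families $\mathrm{Cns}$ and $\mathrm{Pos}$ and a function $\mathrm{Typ}$, where $\mathrm{Pos}$ is a $\mathcal V$-small fibrant family on $|P|=\sum_i\mathrm{Cns}(i)$. We call $P$ *fibrant* if $\mathrm{Cns}$ is a small fibrant family on $I$.

A *morphism* $P\to Q$ is a map $|P|\to|Q|$ over $I$, together with isomorphisms of positions preserving $\mathrm{Typ}$. It is monic, a fibration, or a weak equivalence if $|P|\to|Q|$ is. A *strict monad* is a monoid for the composition of polynomials.

We write $P(X)(i)=\sum_c\prod_pX(\mathrm{Typ}(c,p))$. A morphism of polynomials is determined by the natural transformation it induces (Gambino and Kock 2013, Section 2). Polynomials over $Q$ are the same as families on $|Q|$. A strict monad $P$ satisfies M1–M3, and $|P|=P(1)$ is its free algebra on $1$. A morphism of monads $P\to Q$ makes $|P|\to|Q|$ a map of $P$-algebras.

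### 4.1 Endomorphism monads

**Construction 4.2.** Let $Q$ be a fibrant strict monad and $H$ a small fibrant family on $|Q|$. Define a polynomial $Q^H$ over $Q$ whose fibre over $q$ is
$$\prod_{\delta}\Big(\prod_pH(\delta p)\Big)\to H(\mu(q,\delta)).$$
Morphisms $X\to Q^H$ over $Q$ correspond to morphisms $X\circ H\to H$ over $Q$. Thus $Q^H$ is the endomorphism monoid of $H$ in the monoidal category of polynomials over $Q$. It is a fibrant strict monad, and $Q^H\to Q$ is a fibration. Lifts of a morphism of monads $P\to Q$ to $Q^H$ correspond to $P$-algebra structures on $H$ over $|Q|$.

Given $e:\prod_iH(\eta(i))$, define $\mathrm{ev}:|Q^H|\to H$ by $\mathrm{ev}(q,f)=f(\eta,e)$. This is the map of $Q^H$-algebras extending $e$.

**Lemma 4.3.** *The map $\mathrm{ev}$ is a fibration.*

*Proof.* Let $D\to|Q|$ be the fibration with fibres $\sum_\delta\prod_pH(\delta p)$. It has the section $(\eta,e)$. A lifting problem for $\mathrm{ev}$ against an acyclic cofibration $A\to A'$ transposes to one for $\mu^*H\to D$ against
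$$(A\times_{|Q|}D)\cup_AA'\longrightarrow A'\times_{|Q|}D.$$
This monomorphism is acyclic by right properness and two-out-of-three. ∎

**Proposition 4.4.** *Let $P$ be a strict monad. Suppose that, for every morphism $P\to Q$ to a fibrant strict monad, we are given maps of $P$-algebras*
$$|P|\to H(Q)\to|Q|$$
*factoring $|P|\to|Q|$ as a weak equivalence followed by a small fibration. Then every such morphism factors as a weak equivalence $P\to Q_\infty$ followed by a fibration of fibrant strict monads.*

*Moreover, $|Q_\infty|$ is the limit of a tower of $P$-algebras under $|P|$,*
$$|Q_0|\leftarrow H(Q_0)\leftarrow|Q_1|\leftarrow H(Q_1)\leftarrow\cdots,$$
*and $|Q_\infty|\to H(Q_0)$ is a trivial fibration.*

*Proof.* Put $Q_0=Q$, $H_k=H(Q_k)$, and $Q_{k+1}=Q_k^{H_k}$. The algebra structure on $H_k$ lifts $P\to Q_k$ to $Q_{k+1}$. Let $e$ be the image in $H_k$ of the unit of $P$. Then $\mathrm{ev}:|Q_{k+1}|\to H_k$ is a map of $P$-algebras. It commutes with the maps from the free algebra $|P|$, because it does so on the generators.

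Every map in the tower is a fibration by Lemma 4.3. The composites $H_{k+1}\to H_k$ are weak equivalences by two-out-of-three, so they are trivial fibrations. Let $Q_\infty$ be the limit of the monads $Q_k$ over $Q$. Then $|Q_\infty|=\lim_kH_k\to H_0$ is a trivial fibration, and so $|P|\to|Q_\infty|$ is a weak equivalence. ∎

### 4.2 Universal polynomials

The tower needs a fibrant monad to start from. We now give a source of these.

**Definition 4.5.** A polynomial $H$ on $I$ is *universal* if $|H|$ is small and morphisms into $H$ extend along all monic morphisms of polynomials.

By realignment, the polynomial $\mathcal V_I$ with $\mathrm{Cns}(i)=\sum_{a:\mathcal V}(\mathrm{El}(a)\to I)$ and positions $\mathrm{El}(a)$ is universal. It is also fibrant.

**Lemma 4.6.** *Every universal polynomial $H$ is fibrant.*

*Proof.* Choose a morphism $H\to\mathcal V_I$. Let $A\to A'$ be an acyclic cofibration over $I$, and let $A\to|H|$ be given. Extend $A\to|\mathcal V_I|$ to $A'$. This makes $A\to A'$ a monic morphism of polynomials, along which $A\to H$ extends. ∎

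**Lemma 4.7.** *A universal polynomial $H$ has an endomorphism monoid $C(H)$ in the monoidal category of polynomials on $I$. The monad $C(H)$ is universal and has a trivial fibration to $H$.*

*Proof.* Choose a morphism $e:\mathrm{Id}\to H$. A constructor of $C(H)$ at $i$ is a constructor $h$ of $H$ at $i$, together with a function $f$. This function assigns to each $\delta:\prod_p\mathrm{Cns}(\mathrm{Typ}(h,p))$ a constructor $f(\delta)$ at $i$ and an isomorphism
$$\mathrm{Pos}(f(\delta))\cong\sum_p\mathrm{Pos}(\delta p)$$
over $I$. We require that $f(e)=h$, with the evident isomorphism. The positions of $(h,f)$ are those of $h$.

A morphism $X\circ H\to H$ restricts along $e$ to a morphism $X\to H$. Transport of positions along the latter gives a morphism $X\to C(H)$, and this correspondence is bijective. So $C(H)$ is the endomorphism monoid.

If $A\to A'$ is monic, so are $A\circ H\to A'\circ H$ and $(A\circ H)\cup(A'\circ\mathrm{Id})\to A'\circ H$. Extension along these maps gives the remaining two claims. ∎

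### 4.3 Strictification

Let $\mathcal P$ be the monoidal ∞-category of polynomial endofunctors on $I$ with $\mathcal V$-small positions, and cartesian transformations. Functors and transformations are indexed over $\mathcal T/B$. A *coherent polynomial monad* is an algebra object of $\mathcal P$. In spaces, this is the notion of Gepner, Haugseng, and Kock (2022), who describe ∞-operads as such monads with finite sets of positions.

By the Yoneda lemma, a morphism in $\mathcal P$ is a map of constructors together with an equivalence of positions over $I$. Hence $\mathcal P/Q\simeq\mathcal T/|Q|$, and $\mathcal V_I$ is terminal by univalence.

Fibrant polynomials act on fibrant families in all contexts, preserving weak equivalences and commuting with substitution. Localizing this action gives a monoidal functor from fibrant polynomials to $\mathcal P$. In particular, a fibrant strict monad presents a coherent one.

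**Theorem 4.8.** *Every coherent polynomial monad $\mathbf P$ with small constructors is presented by a fibrant strict monad.*

*Proof.* Put $Q_0=C(\mathcal V_I)$. It is terminal in $\mathcal P$ by Lemma 4.7, so there is an algebra map $\mathbf P\to Q_0$.

Suppose given $\mathbf P\to Q_k$. Present $|\mathbf P|\to|Q_k|$ by a small fibration $H_k$, and present the unit of $\mathbf P$ by a section $e$ over $\eta$. Put $Q_{k+1}=Q_k^{H_k}$.

On $\mathcal P/Q_k\simeq\mathcal T/|Q_k|$, the functor $-\circ H_k$ is pullback to the object $D$ of Lemma 4.3 followed by composition with $\mu$. Its right adjoint is $\prod_D\mu^*$, whose value at $H_k$ is presented by Construction 4.2. So the strict action exhibits $Q_{k+1}$ as the endomorphism algebra of $H_k$ in $\mathcal P/Q_k$.

Module structures correspond to algebra maps into the endomorphism algebra (Lurie 2017, Section 4.7.1). The action of $\mathbf P$ on itself therefore gives an algebra map $\mathbf P\to Q_{k+1}$ over $Q_k$. By the unit law, its composite with $\mathrm{ev}$ is the chosen equivalence $\mathbf P\simeq H_k$. It follows that the fibration $H_{k+1}\to H_k$ is trivial.

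The strict limit $Q_\infty$ of the tower of fibrations is a limit in $\mathcal P$, hence also a limit of algebras. We obtain an algebra map $\mathbf P\to Q_\infty$. It is an equivalence, since both sides map to $H_0$ by equivalences. ∎

## 5 The slice monad

We construct a fibrant slice with a strict eliminator (Theorem 5.7). Fix a fibrant strict monad $M$ on $I$, and put $J=|M|$.

### 5.1 Trees

Let $\Phi X=1\sqcup M(X)$ for families $X$ on $I$. This functor preserves fibrations, trivial fibrations, and limits of towers. Its initial algebra $W$ is the family of *trees*, which is fibrant over $I$ by S1 and S2. Leaves and nodes have codes in $\mathcal V$, defined by recursion on trees.

Trees, with leaves as positions, form the free monad $M^*$ on the underlying polynomial of $M$ (Gambino and Kock 2013, Section 4). An $M^*$-algebra under $W=|M^*|$ is the same as a $\Phi$-algebra.

**Definition 5.1.** A $\Phi$-algebra $(X,\sigma)$ is *inductive* if $\sigma$ is monic and there is an algebra map $X\to W$ that is a trivial fibration.

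This property is stable under change of base, and it implies that $W\to X$ is a weak equivalence.

**Lemma 5.2.** *If $X$ is inductive, then every fibration of $\Phi$-algebras $Y\to X$ has a section that is an algebra map.*

*Proof.* Let $k:X\to W$ be the trivial fibration. Since $k\sigma=\sigma_W\circ\Phi k$ and $\sigma_W$ is invertible, $\sigma$ is an acyclic cofibration. Lifting gives $r:X\to\Phi X$ with
$$r\sigma=\mathrm{id},\qquad\sigma_W\circ\Phi k\circ r=k.$$
Let $Z\to X$ be the pullback of $\Phi Y\to\Phi X$ along $r$. Pulling $\sigma$ back along this fibration gives an acyclic cofibration $\Phi Y\to Z$. Extend $\sigma_Y$ along it to a map $t:Z\to Y$ over $X$.

Define $s(x)=t(x,\Phi s(rx))$ by recursion on the tree $k(x)$. This is legitimate because the components of $rx$ lie over the immediate subtrees of $k(x)$. Then $s(\sigma u)=\sigma_Y(\Phi s(u))$. ∎

**Proposition 5.3.** *Every morphism $M^*\to G$ to a fibrant strict monad factors as $M^*\to G'\to G$, where $G'\to G$ is a fibration of fibrant strict monads and $|G'|$ is inductive.*

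*Proof.* We supply the factorizations required by Proposition 4.4. Let $g:W\to|G|$ be the given map. Let $H(G)(i)$ consist of the triples $(w,\alpha,m)$, where

- $w$ is a tree with root $i$;
- $\alpha:\Delta^1\to\mathrm{Cns}_G(i)$ is a path starting at $g(w)$;
- $m$ is an element of the partial map classifier of $(\Phi|G|)(i)$.

Partial map classifiers are trivially fibrant, and $W$ and $|G|$ are fibrant over $I$. So the projection to $W$ is a trivial fibration, and $\pi(w,\alpha,m)=\alpha(1)$ is a small fibration.

Define a $\Phi$-algebra structure as follows. On trees, use $\sigma_W$. On paths, use the structure of $|G|$ pointwise. The third component of $\sigma(u)$ is the total element $\Phi\pi(u)$. Both projections are algebra maps. Hence $W\to H(G)$ is a section of a trivial fibration, and its composite with $\pi$ is $g$.

Proposition 4.4 gives $G'$, together with trivial fibrations of algebras $|G'|\to H(G)\to W$. Suppose $\sigma u=\sigma v$ in $|G'|$. The third components in $H(G_k)$ show that $u$ and $v$ agree in $\Phi|G_k|$ for every $k$. Since $\Phi$ preserves the limit, $u=v$. ∎

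### 5.2 Fibrant replacement of the Baez–Dolan construction

**Construction 5.4.** The *strict Baez–Dolan construction* $M^+$ is the following polynomial on $J$. Its constructors at $c$ are the trees whose composite is $c$. Their positions are their nodes, typed by their labels.

A family $X$ on $J$ is a polynomial over $M$, and an $X$-tree is an $M$-tree with nodes decorated in $X$. Thus $M^+(X)=|X^*|$. The free monad adjunction makes $M^+$ a strict monad, with corollas as units and substitution as multiplication. The adjunction is monadic by Beck's theorem. Hence an $M^+$-algebra is a strict monad on $I$ with a morphism to $M$, and the free algebra on $1$ is $M^*$.

This construction also makes sense when $M$ is not fibrant, and it is functorial in morphisms that change the indices. In general $M^+$ is not fibrant, even when $M$ is. For example, its trees without nodes give the map $\eta:I\to J$.

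**Proposition 5.5.** *Every morphism $M^+\to Q$ to a fibrant strict monad factors as $M^+\to S\to Q$, where $S\to Q$ is a fibration of fibrant strict monads and $|S|$ is an inductive $\Phi$-algebra.*

*Proof.* The $M^+$-algebra $|Q|$ is a strict monad $G$ on $I$ over $M$. It is fibrant because $|Q|\to J\to I$ are small fibrations. The algebra map $|M^+|\to|Q|$ is a morphism $M^*\to G$. Proposition 5.3 factors it, and we put $H(Q)=|G'|$.

Now apply Proposition 4.4 to $M^+$, and put $S=Q_\infty$. Then $|S|$ is a limit of inductive algebras $H(Q_k)$, so its structure map is monic. It also has trivial fibrations of algebras $|S|\to H(Q_0)\to W$. ∎

**Lemma 5.6.** *There is a morphism from $M^+$ to a fibrant strict monad.*

*Proof.* By Lemmas 4.6 and 4.7, it suffices to find a left action of $M^+$ on a universal polynomial $H$ on $J$.

Let $C$ be the universal monad $C(\mathcal V_{I\sqcup J})$. A constructor of $H$ at $(i,c)$ is a constructor $x$ of $C$ at $i$, together with an isomorphism over $I$ between $\mathrm{Pos}_M(c)$ and the positions of $x$ typed in $I$. Its positions in $H$ are those typed in $J$.

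A morphism $A\to H$ is the same as a morphism to $C$ from the polynomial with constructors $|A|$ and positions $\mathrm{Pos}_M(c)\sqcup\mathrm{Pos}_A(a)$, for $a$ over $c$. So $H$ is universal.

The family $|H|$ is a strict monad on $I$ over $M$. Its unit is that of $C$. To compose $x$ with $(x_p)_{p:\mathrm{Pos}_M(c)}$, multiply in $C$, putting $x_p$ at the positions typed in $I$ and units at those typed in $J$. The unit has no $H$-positions, and the $H$-positions of the composite are
$$\mathrm{Pos}_H(x)\sqcup\sum_p\mathrm{Pos}_H(x_p).$$
The monad laws of $C$ give the unit and associativity laws, including those for these isomorphisms of positions.

Consequently $H(X)$ is a strict monad over $M$, naturally in the family $X$ on $J$. This is an action $M^+\circ H\to H$. It is a morphism of polynomials, because induction on trees identifies the $H$-positions of an iterated composite with the sum of those at its nodes. ∎

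**Theorem 5.7.** *There is a weak equivalence $M^+\to S$ to a fibrant strict monad such that $|S|$ is inductive. Any such $S$ interprets $\mathrm{Slice}\,M$, including the eliminator of $\mathrm{Tree}$ and equations (1) and (2).*

*Proof.* Existence follows from Lemma 5.6 and Proposition 5.5.

For every $X$, the $M^+$-algebra $S(X)$ is a strict monad over $M$. Call its unit $\mathrm{lf}$ and its multiplication $\gamma$. These are restrictions of the morphism $M^+\circ S\to S$ to trees without nodes and to trees with two levels. So they come with isomorphisms over $J$,
$$\mathrm{Pos}(\mathrm{lf})\cong0,\qquad\mathrm{Pos}(\gamma(x,\psi))\cong\mathrm{Pos}(x)\sqcup\sum_p\mathrm{Pos}(\psi p).$$
Put $\mathrm{nd}(c,\epsilon)=\gamma(\eta_S(c),\epsilon)$. Then $(\mathrm{lf},\mathrm{nd})$ is the $\Phi$-algebra structure of $|S|$, and (1) holds up to these isomorphisms.

The equations for $\eta$ and $\gamma$ in (2) are the unit and associativity laws of $\gamma$. The equations for $\mu$ follow from the left unit law of $S$ and the fact that $\mu_S:S(S(X))\to S(X)$ is a map of $M^+$-algebras. All of them hold for every $X$. They are therefore equalities of morphisms of polynomials, which includes the equations on positions.

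A motive and methods for $\mathrm{Tree}$ form a fibration of $\Phi$-algebras over $|S|$. Apply Lemma 5.2 over the universal context of motives and methods, once for each universe. This gives an eliminator that computes strictly and is stable under substitution.

Finally, the first line of (1) must hold as equalities of codes. Let $R(x)$ be the type of codes in $\mathcal U$ equipped with an isomorphism to $\mathrm{Pos}_S(x)$. It is fibrant by realignment. The right sides of those two equations, with the isomorphisms above, make $R$ a $\Phi$-algebra over $|S|$. Its algebra section from Lemma 5.2 gives the required codes. ∎

## 6 Models of opetopic type theory

We assemble the universe of monads and draw two consequences for the syntax.

**Theorem 6.1.** *Every Grothendieck ∞-topos $\mathcal T$ is presented by a model of opetopic type theory with univalent universes. Moreover, given a family of coherent polynomial monads in $\mathcal T$, the universes and $\mathbb M$ can be chosen so that $\mathbb M$ contains that family up to equivalence.*

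*Proof.* Take $\mathcal E$ from Proposition 3.4, and interpret $\bot$ and $\sqcup$ by coproducts in $\mathcal E$. An indexed coinductive type with polynomial functor $\Psi$ is interpreted by the limit of the tower of fibrations $1\leftarrow\Psi1\leftarrow\Psi^21\leftarrow\cdots$. This is a strict terminal coalgebra.

For each word $w$ in the letters $\mathrm{Pb}$ and $\mathrm{Slice}$, we define a fibrant object $B_w$ and a fibrant strict monad $M_w$ over it, with codes for its types.

- For the empty word, take $1$ and the identity monad.
- For $\mathrm{Pb}\,w$, take $\sum_{b:B_w}(\mathrm{Idx}\,M_w(b)\to\mathcal U)$. Define the monad and its codes by the formulas of Definition 2.2. Its laws follow from those of $M_w$.
- For $\mathrm{Slice}\,w$, take $B_w$ and a monad given by Theorem 5.7.

Put $\mathbb M=\coprod_wB_w$. It is $\mathcal U_1$-small, and fibrant by S1. The three monad formers are inclusions of summands. Every rule can be checked on each summand, where it holds by construction. All choices are made once over the $B_w$, so they are stable under substitution.

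A dependent monad is interpreted by a morphism of strict monads $\tilde M\to M$, over a map of indices $\tilde I\to I$, such that
$$\tilde I\to I,\qquad|\tilde M|\to\tilde I\times_I|M|$$
are small fibrations. Then $\tilde M$ is fibrant, and $\tilde J=|\tilde M|\to J$ is a small fibration. The formulas for $\mathrm{Id}{\downarrow}$ and $\mathrm{Pb}{\downarrow}$ define such morphisms directly.

For $\mathrm{Slice}{\downarrow}$, let $S$ be the chosen slice of $M$. The composite $\tilde M^+\to M^+\to S$ induces a morphism $\tilde M^+\to\mathrm{Pb}(S,\tilde J)$ of monads on $\tilde J$. Its codomain is fibrant, so Proposition 5.5 gives
$$\tilde M^+\to\tilde S\to\mathrm{Pb}(S,\tilde J).$$
The maps $|\tilde S|\to|\mathrm{Pb}(S,\tilde J)|\to\tilde J\times_J|S|$ are small fibrations. Thus $\tilde S$ is a dependent monad over $S$. Theorem 5.7 gives its constructors, equations, and eliminator. Its operations lie over those of $S$, because the square formed by $\tilde M^+$, $M^+$, $\tilde S$, and $S$ commutes.

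As before, the parameters of these three constructions form fibrations $\tilde B_w\to B_w$, starting with $\mathcal U\to1$. Their coproduct interprets $\mathbb M{\downarrow}$.

For the last claim, choose the universes large enough and present the parameter object by a fibrant $B$. Theorem 4.8 gives a fibrant strict monad over $B$. Use it as a second starting point for words, with the empty family of dependent monads. ∎

**Corollary 6.2.** *Opetopic type theory is consistent with univalence.*

*Proof.* Take $\mathcal T$ to be the ∞-topos of spaces, where $\bot$ has no point. ∎

**Proposition 6.3.** *In a context containing a term of $\bot$, any two elements of a small type are definitionally equal. The definitional equality generated by the rules is undecidable.*

*Proof.* Let $z:\bot$ and $a,b:A$. Put $M=\mathrm{Pb}(\mathrm{Id},A)$. For $x:A$, let $j_x$ be the index $((*,x),(*,\lambda p.\,a))$ of $\mathrm{Slice}\,M$. By (1) and (2), $\mathrm{inr}(*,z)$ is a position of $\eta(j_x)$. Using M1 on the left and (1) on the right, we get
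$$j_x\equiv\mathrm{Typ}(\eta(j_x),\mathrm{inr}(*,z))\equiv\mathrm{Typ}(\mathrm{lf}(*,a),z).$$
The last term does not contain $x$. So $j_a\equiv j_b$, and $a\equiv b$.

Now consider the context assuming that a given Turing machine does not halt. If the machine halts, the context has a term of $\bot$, so $0\equiv1$ in $\mathbb N$. Otherwise the context has a point in the model in spaces, so $0\not\equiv1$. ∎

In particular, the full rewrite system is not confluent, since it equates distinct variables. This does not settle the conjecture of Finster, Allioux, and Sozeau that it is strongly normalizing.

## 7 Equivalence with presheaves on opetopes

We identify the interpretation of the type of opetopic types over $\mathrm{Id}$ (Theorem 7.5).

We regard opetopes as representable presheaves on the direct category $\mathbb O$. For an opetope $\omega$, write $t\omega$ for its target, $\partial\omega$ for its boundary, $\Lambda\omega$ for its source horn, and $\omega_{<n}$ for its cells of degree less than $n$. We use the following results of Uemura (2025).

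- **U1.** Opetopes are finite, and $\partial\omega$ is covered by the sources and target of $\omega$ (Propositions 3.14 and 3.20).
- **U2.** There are polynomial monads $Z_n$ in sets with indices $\mathbb O_n$, constructors $\mathbb O_{n+1}$, and source arrows as positions. They satisfy $Z_0\cong\mathrm{Id}$ and $Z_{n+1}\cong Z_n^+$ (Lemmas 8.3 and 8.10).
- **U3.** For $\psi\in\mathbb O_{n+2}$, the horn $\Lambda\psi$ is the colimit of the opetopes on the nodes and edges of the corresponding $Z_n$-tree. The map $\partial t\psi\to\Lambda\psi$ sends the sources to the corresponding leaves and the target to the root (Lemmas 7.17, 8.7, and 8.9).
- **U4.** The map $t\omega\to\omega$ is bijective in degrees at most $\deg\omega-3$ (Lemma 6.15). The incidence graph of the cells of degrees $n$ and $n-1$ in an $n$-pasting diagram is a tree (Lemma 6.11).

**Lemma 7.1.** *The colimit in U3 is a homotopy colimit of presheaves of spaces.*

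*Proof.* Build the tree from its root edge by attaching one node at a time. Each step is a pushout of a span $K\leftarrow x\to\beta$, where $K$ is an $(n+1)$-pasting diagram, $x$ is a leaf of $K$, and $x=t\beta$. It suffices to show that one leg is injective in each degree.

In degrees at least $n$, the opetope $x$ has at most one cell. In degrees at most $n-2$, the map $x\to\beta$ is bijective by U4. Finally, $x$ is a top cell of the $n$-pasting diagram $\Lambda(\partial K)$, whose cells of degree $n-1$ are those of $K$. Its graph is a tree, so $x\to K$ is injective in degree $n-1$. ∎

**Construction 7.2.** Let $A$ be a small Reedy fibrant presheaf on $\mathbb O$ in $\mathcal E/B$. For a finite opetopic set $K$, write $A(K)$ for the limit of $A$ over the cells of $K$. It is fibrant and is a homotopy limit. Define polynomials $N_n$ and $N_n'$ over $Z_n$ by
$$
\begin{aligned}
\mathrm{Idx}\,N_n&=\coprod_{\omega\in\mathbb O_n}A(\partial\omega),&|N_n|&=\coprod_{\psi\in\mathbb O_{n+1}}A(\psi_{<n}),\\
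\mathrm{Idx}\,N'_n&=\coprod_{\omega\in\mathbb O_n}A(\omega),&|N'_n|&=\coprod_{\psi\in\mathbb O_{n+1}}A(\partial\psi).
\end{aligned}
$$
Sources and targets are given by restriction. The polynomial $N_n$ uses $A$ only in degrees below $n$. If $A_n$ denotes the family $\mathrm{Idx}\,N_n'\to\mathrm{Idx}\,N_n$, then $N_n'\cong\mathrm{Pb}(N_n,A_n)$. These polynomials need not be fibrant.

**Lemma 7.3.** *The $N_n$ are strict monads over $Z_n$, with $N_0=\mathrm{Id}$ and $N_{n+1}\cong(N_n')^+$.*

*Proof.* By induction, it suffices to identify the polynomials $N_{n+1}$ and $(N_n')^+$ over $Z_{n+1}$. Their indices agree. By U3, the $N_n'$-trees of shape $\psi\in\mathbb O_{n+2}$ form $A(\psi_{<n+1})$, and the labels of their nodes are given by restriction. The composite of such a tree is an element of $A(\partial t\psi)$ whose sources are the leaves and whose target is the root. By U1 and U3, it too is given by restriction. ∎

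**Lemma 7.4.** *Let $u:N_n'\to M$ be a morphism to a fibrant polynomial, lying over a map of indices. If $u$ is a weak equivalence on indices and constructors, then it is a weak equivalence on trees.*

*Proof.* By right properness, $u$ is also a weak equivalence on total objects of positions. Maps to constant objects extend uniquely along weak equivalences. So the indices, constructors, and positions of $M$ acquire compatible shapes in $Z_n$.

For $c$ of shape $\beta$, the map $\mathrm{Pos}(c)\to\mathrm{Pos}(\beta)$ is a fibrewise equivalence, because it becomes an isomorphism over $|N_n'|$. Hence every map from $\mathrm{Pos}(c)$ to a constant object factors uniquely through $\mathrm{Pos}(\beta)$. Recursion now assigns a shape to each $M$-tree, compatibly with $u$.

We compare the trees of each shape by induction. Trees without nodes are indices. For a shape with root node $\beta$ and subtrees $\psi_p$, the $N_n'$-trees form
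$$|N_n'|_\beta\times_{\prod_p\mathrm{Idx}\,N_n'}\prod_p\mathrm{Tree}(N_n')_{\psi_p}.$$
This is a homotopy pullback by Lemma 7.1, applied to the whole tree and to its subtrees.

The $M$-trees of this shape form a fibration over $|M|_\beta$. Its pullback along the weak equivalence $|N_n'|_\beta\to|M|_\beta$ is
$$|N_n'|_\beta\times_{\prod_p\mathrm{Idx}\,M}\prod_p\mathrm{Tree}(M)_{\psi_p}.$$
This is a homotopy pullback by S2. The induction hypothesis compares the two. ∎

**Theorem 7.5.** *In the model of Theorem 6.1, the type of opetopic types over $\mathrm{Id}$ represents the functor sending $\Gamma\in\mathcal T$ to the space of functors $\mathbb O^{\mathrm{op}}\to\mathcal T/\Gamma$ with small values.*

*Proof.* The type is interpreted by $\lim_nB_n$, where $B_0=1$, $M_0=\mathrm{Id}$, and
$$B_{n+1}=\sum_{b:B_n}(\mathrm{Idx}\,M_n\to\mathcal U),\qquad M_{n+1}=\mathrm{Slice}(\mathrm{Pb}(M_n,X_n)).$$
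Here $X_n$ is the generic family. Similarly, put $R_0=1$ and $R_{n+1}=\sum_{A:R_n}(\mathrm{Idx}\,N_n\to\mathcal U)$. Then $R_n$ carries a generic Reedy fibrant presheaf on $\mathbb O_{<n}$.

Extending a coherent presheaf $A$ from $\mathbb O_{<n}$ to $\mathbb O_{<n+1}$ amounts to giving an object over $A(\partial\omega)$ for each $\omega\in\mathbb O_n$ (Lurie 2009, Section A.2.9). By univalence and induction, $R_n$ classifies small presheaves on $\mathbb O_{<n}$. So $\lim_nR_n$ represents the stated functor.

We construct compatible weak equivalences $e_n:B_n\to R_n$. At the same time, we construct morphisms of strict monads $u_n:e_n^*N_n\to M_n$ that are weak equivalences on indices and constructors. For $n=0$, take identities. Given $e_n$ and $u_n$, put
$$e_{n+1}(b,X_n)=(e_n(b),X_n\circ u_n).$$
This is a weak equivalence, since $u_n$ is a fibrewise equivalence of fibrant types of indices.

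Put $M'=\mathrm{Pb}(M_n,X_n)$. The induced morphism $N_n'\to M'$ is a weak equivalence on indices and constructors, since both maps are pullbacks of those for $u_n$ along fibrations. Using Lemma 7.3, define $u_{n+1}$ as the composite
$$N_{n+1}\cong(N_n')^+\to(M')^+\to\mathrm{Slice}\,M'.$$
On indices it is $|N_n'|\to|M'|$. On constructors it is a weak equivalence by Lemma 7.4 and Theorem 5.7.

Both towers consist of fibrations between fibrant objects, so $\lim_ne_n$ is a weak equivalence. ∎

Finster, Allioux, and Sozeau call an opetopic type *fibrant* if all the types $\sum_xX_{n+1}((i,x),(c,\nu))$ are contractible.

**Corollary 7.6.** *Fibrant opetopic types over $\mathrm{Id}$ classify the small presheaves $A$ on $\mathbb O$ for which $A(\psi)\to A(\Lambda\psi)$ is an equivalence for every opetope $\psi$ of positive degree.*

*Proof.* Under $u_n$, the triples $(i,c,\nu)$ form $\coprod_{\psi\in\mathbb O_{n+1}}A(\Lambda\psi)$. The types in question are the fibres of these maps. ∎
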